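\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expls}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}

\title{Strict units in $A_m$-forms for finite $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Iwase, a loop-like CW complex with an $A_m$-form and a homotopy unit has an $A_m$-form with strict unit. We remove the loop-like hypothesis for every $m$, and we replace the space by any well-pointed topological operad, so that spectra and topological $A_m$-categories are included. Up to weak equivalence, the space of forms with strict unit is a retract of the space of forms with weak unit, and the retraction preserves the deformation class of the underlying $A_{m-1}$-form. In contrast with the case $m=\infty$, settled by Lurie and Muro, the two spaces differ. We compute the difference between their homotopy groups and give a complete obstruction to deforming the whole $A_m$-form. For each finite $m\ge3$ the obstruction is non-zero for a form on $S^3$, so the deformation clause of Iwase's theorem needs a correction.
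\end{abstract}

\maketitle

\section*{Introduction}

An $A_m$-form on a space $X$ is a coherent system of maps $a(n):K(n)\times X^n\to X$, $n\le m$, where $K(n)$ is the Associahedron. Stasheff's first definition \cite{Sta63} asks for a \emph{strict-unit}, which is a condition on every $a(n)$. His second \cite{Sta70} puts a unit condition on the multiplication $a(2)$ alone. The retractile argument of James \cite{Jam60} replaces one map $a(n)$ by a strictly unital one but, as Iwase \cite{Iwa12} pointed out, the higher maps need not survive the replacement. Iwase went round this difficulty by means of projective spaces and quasi-fibrations. His main theorem \cite[Theorem 2.2]{Iwa12} states that a loop-like CW complex which has an $A_m$-form with \emph{h-unit} has an $A_m$-form with strict-unit, and that a deformation joins the two forms. Loop-like means that all translations are homotopy equivalences, and the quasi-fibrations depend on this hypothesis.

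For $m=\infty$ much more is known. Lurie \cite[\S5.4.3]{Lur17} showed that a quasi-unital algebra in a monoidal $\infty$-category is unital in an essentially unique way. Muro \cite{Mur16} showed that, for a wide class of target operads, the unital $A_\infty$-structures form a union of components of the space of non-unital ones. There are versions with many objects \cite{Har15,Ste18,Hau21,Old26}, and an earlier version for linear $A_\infty$-algebras \cite[Chapter 3]{LH03}. All of these assume the whole infinite system of coherences. For finite $m$ there are descriptions of the passage from $m-1$ to $m$, both without unit \cite[Theorem 4.1.6.8]{Lur17} and with unit \cite{Sta63,Rob89,Wil26}. There are also coherence theorems for units in monoidal categories and $2$-categories \cite{Kel64,Koc08,JK13}. We know of no general comparison of the two definitions for finite $m$ that goes beyond Iwase's.

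We give such a comparison here, with no hypothesis on translations other than those by the unit. A form with strict-unit always exists, it can be chosen continuously in families, and its $A_{m-1}$-part is a deformation of the given one. The index $m-1$ cannot be raised to $m$, even for $X=S^3$, and we determine exactly which forms can be deformed entirely.

The proof uses no bar construction. Instead of replacing $a(n)$, we move $a(n-1)$ round a loop and carry all the higher maps along. This changes $a(n)$ by a Hochschild coboundary, as in the obstruction theory of Robinson \cite{Rob89}, and the normalisation process of Eilenberg and Mac\,Lane \cite{EM47} supplies the right loop. Normalised cochains are used in the same spirit for linear algebras in \cite{LH03}. For $n=3$ the groups involved need not be abelian, and we use a variant of the calculations in \cite{Kel64,Koc08}.

In \S1 we fix the terminology, and in \S2 we state the results. In \S3 we set up families of forms and show how to replace the top map by a strictly unital one. The obstructions are studied in \S4. The general theorems are proved in \S5, and the example on $S^3$ is given in \S6. The appendix contains two calculations with cofaces and degeneracies.

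\section{Preliminaries}

We work with compactly generated weak Hausdorff spaces. A fibration is a Serre fibration, and a component is a path component. Maps and homotopies are unbased unless we say otherwise.

An \emph{operad} is a non-symmetric topological operad $P=\{P(n)\}_{n\ge0}$, with compositions $\circ_k$ and identity $1\in P(1)$, together with a chosen point $e\in P(0)$. For $f\in P(n)$ and $1\le j\le n$ we put $s_jf=f\circ_je$. Then $s_js_l=s_{l-1}s_j$ for $j<l$.

\begin{defn}
An operad $P$ is \emph{well-pointed} if, for all $1\le i\le n$, the map $(s_1,\dots,s_i)$ from $P(n)$ to
\[
M_iP(n)=\{(f_1,\dots,f_i)\in P(n-1)^i\mid s_jf_l=s_{l-1}f_j\text{ for }j<l\}
\]
is a fibration.
\end{defn}

\begin{expls}\label{ex}
(1) Let $X$ be a space with a non-degenerate base point $e$, and let $P(n)=\Map(X^n,X)$. The map above is restriction to $T^iX\times X^{n-i}$, where $T^iX\subset X^i$ is the fat wedge. The inclusion of this subspace is a closed cofibration, so $P$ is well-pointed. A form \emph{on $X$} will mean a form in this operad.

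(2) Take a topologically enriched monoidal model category with cofibrant unit $S$, such as orthogonal spectra. If $X$ is fibrant and $e:S\to X$ is a cofibration, then $P(n)=\Map(X^{\otimes n},X)$ is well-pointed by the pushout-product axiom.

(3) Take a set $O$, spaces $X(o,o')$ for $o,o'\in O$, and non-degenerate base points $e_o\in X(o,o)$. As in (1), the operad
\[
P(n)=\prod_{o_0,\dots,o_n}\Map\bigl(X(o_0,o_1)\times\dots\times X(o_{n-1},o_n),\,X(o_0,o_n)\bigr)
\]
is well-pointed. It describes topological $A_m$-categories with object set $O$.
\end{expls}

We need two standard facts about Associahedra \cite{Sta63}, \cite[\S3]{Iwa12}. First, $K(n)$ is a convex cell of dimension $n-2$ for $n\ge2$, and if $K(0)$ and $K(1)$ are points, then the face and degeneracy operators make $K$ an operad. In the notation of \cite{Iwa12} we have $\rho\circ_k\sigma=\partial_k(\sigma)(\rho)$ and $s_j=d^K_j$. Secondly, for $r,l\ge2$ with $r+l=n+1$, the map $\circ_k$ embeds $K(r)\times K(l)$ in $\partial K(n)$. These \emph{faces} are the top cells of a regular cell structure on $\partial K(n)$, and they are glued to one another only by the associativity relations of an operad.

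\begin{defn}
Let $2\le m\le\infty$. An \emph{$A_m$-form} $a$ in $P$ consists of maps $a(n):K(n)\to P(n)$, for all integers $2\le n\le m$, such that
$a(\rho\circ_k\sigma)=a(\rho)\circ_ka(\sigma)$ on every face. We put $a(1)=1$ and $a(0)=e$. We write $a|_n$ for the underlying $A_n$-form, and
\[
\mu=a(2),\qquad L=s_1\mu,\qquad R=s_2\mu .
\]
Let $P_*(1)$ be the monoid $\{f\in P(1)\mid s_1f=e\}$. We say that $a$ has a
\begin{enumerate}
\item \emph{weak-unit} if $s_1s_2\mu=e$ and $L$, $R$ are invertible in $\pi_0P_*(1)$;
\item \emph{h-unit} if $s_1s_2\mu=e$ and $L$, $R$ are equal to $1$ in $\pi_0P_*(1)$;
\item \emph{hopf-unit} if $L=R=1$;
\item \emph{strict-unit} if $s_ja(\tau)=a(s_j\tau)$ for all $\tau\in K(n)$ and $1\le j\le n\le m$.
\end{enumerate}
\end{defn}

Each condition implies the one before it. The last three are those of \cite{Iwa12}, and the first is modelled on Saavedra's units \cite{Koc08}. The $A_m$-forms make up a subspace of $\prod_n\Map(K(n),P(n))$, and a \emph{deformation} is a path in this subspace. We denote by
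\[
\cU_m\subset\cH_m
\]
the spaces of $A_m$-forms with strict-unit and with weak-unit, respectively. We let $\cU_1=\cH_1$ be a point.

For finite $m$, the formula $\rho\circ_k\sigma\mapsto a(\rho)\circ_ka(\sigma)$ defines a map $\partial a:\partial K(m+1)\to P(m+1)$. An extension of $a$ to an $A_{m+1}$-form is an extension of $\partial a$ over $K(m+1)$. In any operad, applying $s_j$ to a composite amounts to applying a degeneracy to one of its two factors. Hence
\begin{equation}\label{eq:bdry}
s_j\,\partial a=a\,s_j\quad\text{on }\partial K(m+1),\qquad\text{if }a\in\cU_m .
\end{equation}

Suppose that $\mu\in P(2)$ satisfies $s_1\mu=s_2\mu=1$. As in \cite{MS02}, we define \emph{cofaces} $d^k:P(r)\to P(r+1)$ by
\[
d^0f=\mu\circ_2f,\qquad d^kf=f\circ_k\mu\quad(1\le k\le r),\qquad d^{r+1}f=\mu\circ_1f .
\]
Whether or not $\mu$ is associative, they satisfy
\begin{equation}\label{eq:sd}
s_jd^k=\begin{cases}d^ks_{j-1},&k<j-1,\\ \id,&k=j-1,\ j,\\ d^{k-1}s_j,&k>j.\end{cases}
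\end{equation}
This applies in particular to the operad $K$ and the point of $K(2)$.

Let $b\in\cU_m$ and $0\le r\le m$. Since $K(r)$ is contractible, the groups $\pi_q(P(r),b(\tau))$ for $\tau\in K(r)$ are canonically identified, and we write $\pi_q(P(r),b)$ for any of them. The degeneracies, and the cofaces defined by $b(2)$, commute with $b$. They therefore induce homomorphisms of these groups, which we denote by the same letters.

\section{Results}

Let $P$ be a well-pointed operad. Our main result is the following.

\begin{thm}\label{thm:main}
Let $2\le m<\infty$, let $(B,B')$ be a CW pair, and let $a:(B,B')\to(\cH_m,\cU_m)$ be a map. Then there is a map $b:B\to\cU_m$ such that
\begin{enumerate}
\item $b=a$ on $B'$;
\item $b|_{m-1}$ and $a|_{m-1}$ are homotopic rel $B'$ as maps to $\cH_{m-1}$;
\item $b|_k=a|_k$ for every $k$ such that $a|_k$ maps all of $B$ into $\cU_k$.
\end{enumerate}
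In particular, the singular complex of $\cU_m$ is a retract of that of $\cH_m$.
\end{thm}

The theorem applies to all of Examples \ref{ex}. For spaces it gives the next statement, in which $X$ need not be connected, loop-like, or a CW complex.

\begin{cor}\label{cor:space}
Let $X$ be a space with a non-degenerate base point $e$, and let $2\le m<\infty$.
\begin{enumerate}
\item Let $a$ be an $A_m$-form on $X$ such that $\mu(e,-)$ and $\mu(-,e)$ are freely homotopic to the identity. Then $X$ has an $A_m$-form $b$ with strict-unit such that $b|_{m-1}$ is a deformation of $a|_{m-1}$.
\item If an $A_k$-form with strict-unit, $2\le k\le m$, extends to an $A_m$-form, then it extends to an $A_m$-form with strict-unit.
\item If two $A_m$-forms with strict-unit are joined by a deformation with $\mu_t(e,e)=e$ for all $t$, then they are joined by a deformation through forms with strict-unit.
\end{enumerate}
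\end{cor}

To decide whether the top map can be deformed too, put
\[
o_i(a)=s_is_{i+1}\,\partial a:\ \partial K(m+1)\longrightarrow P(m-1),\qquad 1\le i\le m .
\]
On a space, $o_i(a)$ is Stasheff's obstruction to an $A_{m+1}$-form, restricted to $X^{i-1}\times\{(e,e)\}\times X^{m-i}$.

\begin{thm}\label{thm:crit}
Let $2\le m<\infty$. A form $a\in\cH_m$ can be deformed within $\cH_m$ to a form with strict-unit if and only if $o_1(a),\dots,o_m(a)$ are null-homotopic. This is the case whenever $a$ extends to an $A_{m+1}$-form.
\end{thm}

We can also say by how much the higher homotopy groups differ.

\begin{thm}\label{thm:groups}
Let $3\le m<\infty$, $b\in\cU_m$ and $k\ge1$. Put
\[
G^r=\pi_{k+m-2}(P(r),b),\qquad N^m=\bigcap_{j=1}^m\ker(s_j:G^m\to G^{m-1}),
\]
and $\delta=\sum_{l=0}^m(-1)^ld^l:G^{m-1}\to G^m$. For $k\ge2$,
\[
\pi_k(\cH_m,b)\cong\pi_k(\cU_m,b)\oplus G^m/(N^m+\delta G^{m-1}).
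\]
For $k=1$, the group $\pi_1(\cU_m,b)$ is a retract of $\pi_1(\cH_m,b)$, and its cosets are in bijection with $G^m/(N^m+\delta G^{m-1})$.
\end{thm}

Every $A_m$-form with h-unit can be deformed to one with strict-unit if $m=2$ or $m=\infty$. These known cases are recovered in Lemma \ref{lem:two} and Remark \ref{rem:infty}. There are no others.

\begin{thm}\label{thm:example}
Let $3\le m<\infty$. There is an $A_m$-form $a$ on $S^3$ in which $a(n)$ is the product of quaternions for $n<m$ and $a(m)(\tau;1,\dots,1)=1$, and which has the following properties.
\begin{enumerate}
\item No deformation joins $a$ to an $A_m$-form with strict-unit, whichever point is taken as the unit.
\item No homotopy equivalence, in either direction, between $(S^3,a)$ and an $A_m$-space with strict-unit is an $A_m$-map.
\end{enumerate}
\end{thm}

\begin{rem}
Thus the deformation clause of \cite[Theorem 2.2 and Corollary 2.3]{Iwa12} does not hold as stated for $3\le m<\infty$. It is deduced there from the assertion that a certain inclusion $X\subset\widetilde X$ is an $A_m$-map, the details of which are omitted in \cite[Appendix B]{Iwa12}. Corollary \ref{cor:space} confirms the existence clause, and it gives the deformation with $m-1$ in place of $m$. We make no use of that theorem.
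\end{rem}

\section{Families of $A_m$-forms}

\subsection{Families as sections}

In this section and the next we fix $2\le m\le\infty$, a CW pair $(B,B')$ and a map $\bar a:B'\to\cU_m$. For $n\le m$, an \emph{$n$-family} is a map $a:B\to\cH_n$ equal to $\bar a|_n$ on $B'$. It is \emph{strict} if its values lie in $\cU_n$. A \emph{deformation} of families is a homotopy in $\cH_n$ rel $B'$. A single form is the case in which $B$ is a point and $B'$ is empty.

The spaces $Q(r)=K(r)\times\Map(B,P(r))$ form an operad. For each integer $0\le r\le m$ let
\[
E(r)=\{(\tau,f)\in Q(r)\mid f(z)=\bar a_z(\tau)\text{ for all }z\in B'\},
\]
with projection $p:E(r)\to K(r)$. Since $\bar a$ has strict-unit, these subspaces contain $e$ and $1$, and are closed under the degeneracies and under those compositions which stay in arities at most $m$. We regard an $n$-family as a sequence of sections $a(r):K(r)\to E(r)$, $r\le n$. It is then an $A_n$-form in $Q$, and a deformation is a homotopy through such sections. The weak-unit condition persists along any homotopy with $s_1s_2\mu_t=e$.

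\begin{lem}\label{lem:fib}
For $0\le i\le r\le m$, the map $(p,s_1,\dots,s_i)$ from $E(r)$ to
\begin{multline*}
M_i(r)=\{(\tau;f_1,\dots,f_i)\in K(r)\times E(r-1)^i\mid\\ pf_j=s_j\tau,\ \ s_jf_l=s_{l-1}f_j\text{ for }j<l\}
\end{multline*}
is a fibration. Here $M_0(r)=K(r)$.
\end{lem}

\begin{proof}
Write $M=M_iP(r)$, which is a point if $i=0$. As $P(r)\to M$ is a fibration and $(B,B')$ is a CW pair, the map
\[
\Map(B,P(r))\to\Map(B',P(r))\times_{\Map(B',M)}\Map(B,M)
\]
is a fibration. The map in the statement is its pull-back along $(\tau;f_1,\dots,f_i)\mapsto(\bar a(\tau),(f_1,\dots,f_i))$.
\end{proof}

We shall use two consequences of homotopy lifting without further comment.
\begin{enumerate}
\item[(a)] Let $Y\to K(r)$ be a fibration, $(Z,Z')$ a CW pair and $\phi:Z\to K(r)$ a map. A map $Z\to Y$ covering $\phi$ on $Z'$ is homotopic rel $Z'$ to a map covering $\phi$ everywhere: lift the straight-line homotopy in $K(r)$. So we may ignore the projection when we construct sections, or homotopies of sections, with given boundary values.
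\item[(b)] If $a$ is an $n$-family and $2\le r<n$, every deformation of $a|_r$ extends to a deformation of $a$. Indeed, it gives a homotopy of the section $a(r+1)$ over $\partial K(r+1)$, which extends over $K(r+1)$, and we continue by induction.
\end{enumerate}

If two maps $f,g$ from an oriented $q$-cell to a space $Y$ agree on the boundary, $q\ge1$, we write $\Delta(f,g)\in\pi_q(Y)$ for their difference element. For fixed $g$, the assignment $f\mapsto\Delta(f,g)$ is a bijection from homotopy classes rel boundary to $\pi_q(Y)$. We use the homotopy addition theorem (see \cite{Whi78}) in the following form.
\begin{enumerate}
\item[(c)] Let $D$ be a $(q+1)$-disc with a regular cell structure on $\partial D$. Suppose that $w:D\to Y$ and $u:\partial D\to Y$ agree on the $(q-1)$-skeleton and that $\pi_q(Y)$ is abelian, base points being identified along $w$. Then $u$ extends over $D$ if and only if $\sum_C[D:C]\,\Delta(u|_C,w|_C)=0$, where $C$ runs over the $q$-cells.
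\end{enumerate}

\subsection{Replacing the top map}

Let $3\le n\le m$ be an integer, and let $a$ be an $n$-family such that $a|_{n-1}$ is strict. For $r\le n$, let $E'(r)$ be the component of $E(r)$ containing $a(K(r))$. The cofaces defined by $\mu=a(2)$ commute with $a$. The degeneracies commute with $a$ on $K(r)$ for $r<n$, and on $\partial K(n)$ by \eqref{eq:bdry}. So all these operators preserve the components $E'(r)$. For $f\in E'(r)$ and $0\le i\le r$ we put
\[
F_i(f)=\{g\in E'(r)\mid pg=pf,\ \ s_jg=s_jf\text{ for }j\le i\}.
\]
The next lemma adapts a familiar property of fibrant cosimplicial spaces \cite[Chapter X]{BK72}. It takes the place of the loop-like hypothesis.

\begin{lem}\label{lem:fibres}
The space $F_i(f)$ is path connected. For $q\ge1$, the homomorphism $\pi_q(F_i(f),f)\to\pi_q(E(r),f)$ is injective, with image $\bigcap_{j\le i}\ker s_j$.
\end{lem}

\begin{proof}
We use induction on $i$, for all $r$ and $f$ at once. The case $i=0$ holds because $E'(r)\to K(r)$ is a fibration with contractible base. Let $i\ge1$. Pulling back the fibration $E'(r)\to M_i(r)$ along $g\mapsto(pf;s_1f,\dots,s_{i-1}f,g)$, we obtain a fibration
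\[
s_i:F_{i-1}(f)\longrightarrow F_{i-1}(s_if),
\]
whose fibre over $s_if$ is $F_i(f)$. By induction its total space is path connected, and on $\pi_q$ it is the map
\[
s_i:\ \bigcap_{j<i}\ker\bigl(s_j|\pi_q(E(r),f)\bigr)\longrightarrow\bigcap_{j<i}\ker\bigl(s_j|\pi_q(E(r-1),s_if)\bigr).
\]
By the long exact sequence, it is enough to show that this map is onto for all $q\ge1$. That assertion is unchanged when $f$ moves along a path in $E'(r)$, so we may replace $f$ by $d^is_if$. Then $d^i$ is a right inverse. Indeed, for $z$ in the target, \eqref{eq:sd} gives $s_id^iz=z$, and $s_jd^iz=d^{i-1}s_jz$ is trivial for $j<i$.
\end{proof}

Part (1) of the following proposition is the step for which retractile arguments are used in \cite{Sta63}.

\begin{prop}\label{prop:top}
Let $a$ be as above.
\begin{enumerate}
\item There is a strict $n$-family $b$ with $b|_{n-1}=a|_{n-1}$.
\item If, for such a family $b$, the element $\Delta(a(n),b(n))\in\pi_{n-2}(E(n))$ is killed by every $s_j$, then $a$ can be deformed to a strict family with $a|_{n-1}$ stationary.
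\end{enumerate}
\end{prop}

\begin{proof}
Let $Y=\{g\in E'(n)\mid s_jg=a(s_jpg)\text{ for all }j\}$. The projection $Y\to K(n)$ is the pull-back of $E'(n)\to M_n(n)$ along $\tau\mapsto(\tau;a(s_1\tau),\dots,a(s_n\tau))$, so it is a fibration. By \eqref{eq:bdry}, $a(n)$ maps $\partial K(n)$ into $Y$. The strict families extending $a|_{n-1}$ are precisely the sections of $Y$ with these boundary values.

The fibre of $Y$ over a boundary point $\tau$ is $F_n(a(\tau))$. By Lemma \ref{lem:fibres}, $Y$ is path connected and $\pi_q(Y)\to\pi_q(E(n))$ is injective with image $\bigcap_j\ker s_j$. The restriction of $a(n)$ to the sphere $\partial K(n)$ is null-homotopic in $E(n)$, hence also in $Y$. This proves (1).

In (2), the element $\Delta(a(n),b(n))$ comes from $\pi_{n-2}(Y)$. So there is a section $b'(n)$ of $Y$, with the same boundary values, such that $\Delta(b'(n),b(n))=\Delta(a(n),b(n))$. Then $a(n)$ is homotopic to $b'(n)$ rel $\partial K(n)$.
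\end{proof}

\section{Obstructions to a strict-unit}

Let $2\le n\le m$ be an integer and $a$ an $n$-family. We apply the definition of $o_i$ in the operad $Q$. By \eqref{eq:bdry} for $\bar a$, the result is a map
\[
o_i(a)=s_is_{i+1}\,\partial a:\ \partial K(n+1)\longrightarrow E(n-1),\qquad1\le i\le n .
\]
We call $a$ \emph{unobstructed} if all these maps are null-homotopic in $E(n-1)$. For a single form we have $E(n-1)=K(n-1)\times P(n-1)$, so this is the condition of Theorem \ref{thm:crit}.

\begin{lem}\label{lem:easy}
Being unobstructed is invariant under deformation. A strict family is unobstructed, and so is the restriction of an $(n+1)$-family.
\end{lem}

\begin{proof}
The maps $o_i(a)$ depend continuously on $a$. They extend over $K(n+1)$ as $a(n-1)s_is_{i+1}$ in the strict case, by \eqref{eq:bdry}, and as $s_is_{i+1}a(n+1)$ in the other case.
\end{proof}

The rest of this section is the proof of the following converse.

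\begin{prop}\label{prop:step}
Let $a$ be an unobstructed $n$-family such that $a|_{n-1}$ is strict. Then $a$ can be deformed to a strict family $b$ with $b|_{n-1}=a|_{n-1}$, by a deformation in which $a(r)$ is stationary for $r\le n-2$.
\end{prop}

\subsection{The case $n=2$}

Let $E_*(1)$ be the fibre over $e$ of the fibration $s_1:E(1)\to E(0)$. It is the monoid of maps $(B,B')\to(P_*(1),1)$.

\begin{lem}\label{lem:inv}
For any $2$-family, $L$ and $R$ are invertible in $\pi_0E_*(1)$.
\end{lem}

\begin{proof}
Let $\Gamma\subset P_*(1)$ be the union of the invertible components. The self-map $(g,h)\mapsto(g,gh)$ of $\Gamma\times\Gamma$ commutes with the first projection and is a homotopy equivalence on each fibre. It is therefore a weak equivalence. Hence every element in the monoid of homotopy classes of maps $(B,B')\to(\Gamma,1)$ has a right inverse, so this monoid is a group. It contains the classes of $L$ and $R$.
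\end{proof}

\begin{lem}\label{lem:two}
Let $\mu\in E(2)$ satisfy $s_1s_2\mu=e$, and suppose that $L=s_1\mu$ and $R=s_2\mu$ lie in the component of $1$ in $E(1)$. Then there is a path $\mu_t$ in $E(2)$ with $\mu_0=\mu$, $s_1s_2\mu_t=e$ and $s_1\mu_1=s_2\mu_1=1$.
\end{lem}

\begin{proof}
If $\gamma$ is a loop in $E(0)$ at $e$, then $\mu\circ_1\gamma$ is a loop in $E(1)$ at $L$, and its image under $s_1$ is $R\circ_1\gamma$. The self-map $R\circ_1-$ of $E(0)$ fixes $e$ and is homotopic to the identity, so it induces an automorphism of $\pi_1(E(0),e)$. Thus $s_1:\pi_1(E(1),L)\to\pi_1(E(0),e)$ is onto.

We can therefore choose a path from $L$ to $1$ whose image under $s_1$ is a null-homotopic loop. Lifting a null-homotopy, we obtain a path $L_t$ from $L$ to $1$ in $E_*(1)$. By symmetry there is such a path $R_t$ from $R$ to $1$. The pair $(L_t,R_t)$ is a path in $M_2(2)$, and we lift it by Lemma \ref{lem:fib}.
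\end{proof}

For a $2$-family, $o_1$ sends the two points of $\partial K(3)$ to $L$ and $L\circ_1L$, while $o_2$ sends them to $R\circ_1R$ and $R$. If the family is unobstructed, then $L$ and $R$ are idempotent in $\pi_0E(1)$. They are invertible by Lemma \ref{lem:inv}, so both are equal to $1$ there. Lemma \ref{lem:two} now proves Proposition \ref{prop:step} for $n=2$.

\subsection{The case $n=3$}

Here $s_1\mu=s_2\mu=1$, and $\alpha=a(3)$ is a path from $\mu\circ_1\mu$ to $\mu\circ_2\mu$. We compose paths from right to left. Put
\begin{gather*}
c_j=[s_j\alpha]\in\pi_1(E(2),\mu)\qquad(j=1,2,3),\\
u=[s_1s_2\alpha],\quad v=[s_2s_3\alpha]\ \in\pi_1(E(1),1).
\end{gather*}
Let $w_t$ be a loop in $E(1)$ at $1$, with class $w$, and let $g_t$ be a loop in $E(2)$ at $\mu$, with class $g$. The torus $(t,t')\mapsto w_t\circ_1g_{t'}$ shows that $d^1w$ commutes with $g$, and that the loop $w_t\circ_1g_t$ represents their product. The same holds for $d^0w$ and $g_t\circ_2w_t$, and for $d^2w$ and $g_t\circ_1w_t$. In particular $d^0w$, $d^1w$ and $d^2w$ are central in $\pi_1(E(2),\mu)$.

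The pentagon $\partial a$ consists of the two paths $(d^0\alpha)(d^2\alpha)(d^4\alpha)$ and $(d^3\alpha)(d^1\alpha)$. We apply $s_is_{i+1}$ and use \eqref{eq:sd}. The vanishing of $o_1(a)$, $o_2(a)$ and $o_3(a)$ becomes
\[
c_1c_1(d^2u)=(d^1u)c_1,\quad(d^0u)c_2(d^2v)=c_2c_2,\quad(d^0v)c_3c_3=c_3(d^1v),
\]
respectively. By centrality,
\begin{equation}\label{eq:three}
c_1=(d^1u)(d^2u)^{-1},\qquad c_2=(d^0u)(d^2v),\qquad c_3=(d^1v)(d^0v)^{-1}.
\end{equation}
The elements $s_1u$, $s_1v$ and $s_1s_1c_1$ of $\pi_1(E(0),e)$ are equal, since each is obtained by inserting $e$ in all three places of $\alpha$. The first formula of \eqref{eq:three} gives $s_1s_1c_1=(s_1u)(s_1u)^{-1}=1$. Hence we can represent $v$ and $u^{-1}$ by loops $v_t$ and $w_t$ in the fibre $E_*(1)$.

Define a loop at $\mu$ by $\mu_t=(\mu\circ_1v_t)\circ_2w_t$. It satisfies
\[
s_1\mu_t=w_t,\qquad s_2\mu_t=v_t,\qquad s_1s_2\mu_t=e,
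\]
and its class $\ell=(d^2v)(d^0u)^{-1}$ is central. Extend this loop to a deformation of $a$. The deformation ends at a family $(\mu,\alpha')$ with
$[\alpha']\,[\mu_t\circ_1\mu_t]=[\mu_t\circ_2\mu_t]\,[\alpha]$.
The images of the two loops in this equation under $s_j$ are as follows:
\[
\begin{array}{c|c|c}
j&s_j(\mu_t\circ_1\mu_t)&s_j(\mu_t\circ_2\mu_t)\\ \hline
1&\mu_t\circ_1w_t&w_t\circ_1\mu_t\\
2&\mu_t\circ_1v_t&\mu_t\circ_2w_t\\
3&v_t\circ_1\mu_t&\mu_t\circ_2v_t
\end{array}
\]
Put $c'_j=[s_j\alpha']$. Cancelling $\ell$ from both sides, we obtain
\[
c'_1(d^2u)^{-1}=(d^1u)^{-1}c_1,\quad c'_2(d^2v)=(d^0u)^{-1}c_2,\quad c'_3(d^1v)=(d^0v)c_3 .
\]
By \eqref{eq:three}, $c'_1=c'_2=c'_3=1$.

Take a strict family $b$ with $b(2)=\mu$, by Proposition \ref{prop:top}\,(1). Each $s_jb(3)$ is the constant path at $\mu$, so every $s_j$ kills $\Delta(\alpha',b(3))$. Proposition \ref{prop:top}\,(2) completes the case $n=3$.

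\subsection{The case $n\ge4$}

For later use we allow $n\ge3$ at first. Let $a$ be an $n$-family and $b$ a strict $n$-family with $a|_{n-1}=b|_{n-1}$. We put
\[
G^r=\pi_{n-2}(E(r),b)\quad(0\le r\le n),\qquad c(a)=\Delta(a(n),b(n))\in G^n,
\]
and we assume that the groups $G^r$ are abelian. This is automatic for $n\ge4$.

The $G^r$ form an $n$-truncated cosimplicial abelian group, in which $s_j$ is the $(j-1)$-st codegeneracy. In view of \eqref{eq:sd}, only the identities $d^ld^k=d^kd^{l-1}$ for $k<l$ need a word. As maps $E(r)\to E(r+2)$, the two sides are either equal or differ in the bracketing of one triple product. In the second case the path $b(3)$ gives a homotopy between them. It commutes, through $b$, with the corresponding homotopy of maps $K(r)\to K(r+2)$, so it respects our identification of base points.

We extend $G$ to a cosimplicial abelian group, for instance by Kan extension, and we put $\delta=\sum_k(-1)^kd^k$ and $N^n=\bigcap_j\ker s_j\subset G^n$. By \eqref{eq:sd}, each composite $s_is_{i+1}d^k$ on arity $n$ can be rewritten so that it does not pass through arity $n+1$. It therefore defines a map $E(n)\to E(n-1)$, and this map induces the homomorphism $s_is_{i+1}d^k:G^n\to G^{n-1}$, whichever extension of $G$ was chosen.

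\begin{lem}\label{lem:formula}
The family $a$ is unobstructed if and only if $c(a)\in N^n+\delta G^{n-1}$.
\end{lem}

\begin{proof}
Apply (c) to $D=K(n+1)$, $u=o_i(a)$ and $w=b(n-1)s_is_{i+1}$. By \eqref{eq:bdry}, $w$ restricts to $o_i(b)$ on $\partial D$. So $u$ and $w$ agree except in the interiors of the faces $d^kK(n)$, $0\le k\le n+1$. On such a face they are $s_is_{i+1}d^ka(n)$ and $s_is_{i+1}d^kb(n)$, with difference element $s_is_{i+1}d^kc(a)$. The incidence numbers of these faces alternate, by Lemma \ref{lem:signs}. Thus $o_i(a)$ is null-homotopic if and only if $s_is_{i+1}\delta c(a)=0$. Now apply Lemma \ref{lem:normal}.
\end{proof}

\begin{lem}\label{lem:cobdry}
Let $n\ge4$ and $g\in G^{n-1}$. Then $a$ can be deformed, with $a|_{n-2}$ stationary, to a family $a'$ such that $a'|_{n-1}=a|_{n-1}$ and $c(a')=c(a)+\delta g$.
\end{lem}

\begin{proof}
The cell $I\times K(n-1)$ has dimension $n-2$. Choose a homotopy of sections $h:I\times K(n-1)\to E(n-1)$ from $a(n-1)$ to itself, rel $\partial K(n-1)$, whose difference from the stationary homotopy is $g$. It defines a deformation of $a|_{n-1}$, which we extend to a deformation $a_t$ of $a$.

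Apply (c) to $D=I\times K(n)$, with $w(t,\tau)=b(\tau)$ and with $u$ the restriction of $(t,\tau)\mapsto a_t(\tau)$. The ends of $D$ have opposite incidence numbers, and their difference elements are $c(a_0)$ and $c(a_1)$. The cell $I\times d^kK(n-1)$ has difference element $d^kg$, and the incidence numbers of these cells alternate by Lemma \ref{lem:signs}. On all other cells $u=w$, since only $a|_{n-2}$ is involved. As $u$ extends over $D$, we get $c(a_1)-c(a_0)=\pm\delta g$, with a sign independent of $g$. If the sign is negative, we start from $-g$ instead.
\end{proof}

Now let $n\ge4$ and let $a$ be as in Proposition \ref{prop:step}. Choose $b$ by Proposition \ref{prop:top}\,(1). By Lemmas \ref{lem:formula} and \ref{lem:cobdry}, we can deform $a$ to a family $a'$ with $a'|_{n-1}=a|_{n-1}$ and $c(a')\in N^n$. Proposition \ref{prop:top}\,(2) applies to $a'$. This completes the proof of Proposition \ref{prop:step}.\qed

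\section{Proofs of Theorems \ref{thm:main}, \ref{thm:crit} and \ref{thm:groups}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\bar a=a|_{B'}$, so that $a$ is an $m$-family. If $a$ is strict, we put $b=a$. Assume that it is not.

Let $m=2$. By Lemma \ref{lem:inv}, $L$ and $R$ have homotopy inverses $L',R'\in E_*(1)$. The element $\mu'=(\mu\circ_1R')\circ_2L'$ of $E(2)$ satisfies $s_1s_2\mu'=e$, $s_1\mu'=L\circ_1L'$ and $s_2\mu'=R\circ_1R'$. Lemma \ref{lem:two} gives a strict $2$-family $b$, and (2) and (3) say nothing in this case.

Let $m\ge3$, and let $k\ge1$ be the largest integer such that $a|_k$ is strict. We take $n=k+1,\dots,m-1$ in turn. At step $n$ the current family has a strict $A_{n-1}$-part, and its $A_n$-part is unobstructed by Lemma \ref{lem:easy}, because $n<m$. We deform the $A_n$-part by Proposition \ref{prop:step} and extend the deformation to the whole $m$-family. At the end of the step the $A_n$-part is strict, and the $A_{n-1}$-part has returned to its value at the start of the step.

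In this way $a$ is deformed to an $m$-family $a'$ such that $a'|_{m-1}$ is strict and $a'|_k=a|_k$. Proposition \ref{prop:top}\,(1) gives a strict $m$-family $b$ with $b|_{m-1}=a'|_{m-1}$, and $b$ satisfies (1), (2) and (3).

For the last assertion, let $B$ and $B'$ be the realisations of the singular complexes of $\cH_m$ and $\cU_m$, and let $a$ be the evaluation map. By (1), the adjoint of $b$ is a retraction of simplicial sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:space}]
We use the operad of Example \ref{ex}\,(1). In (1), the point $\mu(e,e)$ lies in the component of $e$. Lifting a path through the fibration $s_1s_1:P(2)\to P(0)$, we deform $\mu$ until $\mu(e,e)=e$. Lemma \ref{lem:two}, with $B$ a point and $B'$ empty, deforms it further to a multiplication with hopf-unit. These deformations extend to $a$ by the homotopy extension property of the pairs $(K(n),\partial K(n))$. We may thus assume that $a\in\cH_m$ and apply Theorem \ref{thm:main}. Part (2) is Theorem \ref{thm:main}\,(3). In (3) the given deformation lies in $\cH_m$, and $\pi_0\cU_m\to\pi_0\cH_m$ is injective because of the retraction.
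\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
We show more generally that an $m$-family can be deformed to a strict family if and only if it is unobstructed. The condition is necessary by Lemma \ref{lem:easy}. Conversely, let $a$ be unobstructed. As in the proof of Theorem \ref{thm:main}, we deform $a$ until $a|_{m-1}$ is strict. It is still unobstructed, so Proposition \ref{prop:step} applies with $n=m$. Finally, if a form $a$ extends to an $A_{m+1}$-form, then $s_is_{i+1}a(m+1)$ is a null-homotopy of $o_i(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Theorem \ref{thm:main}, $\pi_k\cU_m$ is a retract of $\pi_k\cH_m$, and we regard it as a subgroup. The restriction $\cH_m\to\cH_{m-1}$ is a pull-back of $\Map(K(m),P(m))\to\Map(\partial K(m),P(m))$, so it is a fibration. Its fibre $F$ through $b$ is the space of maps $K(m)\to P(m)$ equal to $b(m)$ on the boundary. Difference elements identify $\pi_k(F,b)$ with $G^m$, and we obtain a homomorphism
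\[
\iota:G^m\longrightarrow\pi_k(\cH_m,b).
\]

Take $(B,B')=(I^k,\partial I^k)$, with $\bar a$ constant at $b$. By Theorem \ref{thm:main}\,(2), every element of $\pi_k\cH_m$ has the same image in $\pi_k\cH_{m-1}$ as some element of $\pi_k\cU_m$. By exactness, the image of $\iota$ meets every coset of $\pi_k\cU_m$.

For this choice of $(B,B')$, the fibre of $E(r)$ over $\tau$ is $\Omega^k(P(r),b(\tau))$. So the groups $\pi_{m-2}(E(r),b)$ of \S4.3 are the present groups $G^r$, with the same operators. They are abelian, as $k+m-2\ge2$. An element $c\in G^m$ is represented by a map $a:(I^k,\partial I^k)\to(F,b)$, which is an $m$-family with $c(a)=c$. Now $\iota(c)\in\pi_k\cU_m$ if and only if $a$ can be deformed to a strict family. By the preceding proof this holds if and only if $a$ is unobstructed, and by Lemma \ref{lem:formula} if and only if $c\in N^m+\delta G^{m-1}$.

Hence $\iota$ induces a bijection from $G^m/(N^m+\delta G^{m-1})$ to the set of cosets. For $k\ge2$ it is an isomorphism onto the quotient group, and the retraction gives the direct sum decomposition.
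\end{proof}

\begin{rem}\label{rem:infty}
The same method shows that $\cU_\infty\subset\cH_\infty$ is a weak equivalence, which is a version of the theorems of Lurie and Muro. Given an $\infty$-family, perform step $n$ of the proof of Theorem \ref{thm:main} during the interval $[1-\frac1{n-1},1-\frac1n]$, for every $n\ge2$. By Proposition \ref{prop:step}, $a(r)$ is stationary from step $r+2$ on. So the deformation extends continuously to time $1$, where it is strict.
\end{rem}

\section{Proof of Theorem \ref{thm:example}}

\subsection{The form and its obstruction}

Let $X=S^3$ be the group of unit quaternions, with unit $e$. Ivanov, Mikhailov and Wu \cite{IMW16} proved that $\pi_n(S^2)\ne0$ for all $n\ge2$. By the Hopf fibration, $\pi_{m+1}(S^3)\neq0$. So there is an essential based map
\[
\gamma:\bigl(K(m)/\partial K(m)\bigr)\wedge X\longrightarrow X .
\]
We define
\begin{align*}
a(n)(\tau;x_1,\dots,x_n)&=x_1\cdots x_n\qquad(n<m),\\
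a(m)(\tau;x_1,\dots,x_m)&=\gamma(\tau,x_2)\,x_1\cdots x_m .
\end{align*}
This is an $A_m$-form, since $\gamma(\tau,x)=e$ for $\tau\in\partial K(m)$. Also $a(m)(\tau;e,\dots,e)=e$.

For an $A_m$-form $a'$ on a path connected space $Y$ and a point $y_0\in Y$, we define
\begin{gather*}
\theta(a'):\partial K(m+1)\to\Map(Y,Y),\\
\theta(a')(\tau)(y)=\partial a'(\tau;y_0,y_0,y,y_0,\dots,y_0).
\end{gather*}
Its homotopy class is independent of $y_0$ and invariant under deformations of $a'$. If $a'$ has a strict-unit and $y_0$ is that unit, then $\theta(a')$ is constant by \eqref{eq:bdry}. Part (1) of the theorem therefore follows from the next lemma.

\begin{lem}\label{lem:theta}
The map $\theta(a)$ is not null-homotopic.
\end{lem}

\begin{proof}
Take $y_0=e$. On the faces $d^0K(m)$, $d^1K(m)$ and $d^2K(m)$, the variable $x$ is the second argument of $a(m)$. On $d^kK(m)$ for $k\ge3$ the second argument is $e$, and the other faces do not involve $a(m)$. Hence
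\[
\theta(a)(\tau)(x)=\gamma(\phi(\tau),x)\,x,
\]
where $\phi:\partial K(m+1)\to K(m)/\partial K(m)$ is inverse to $d^k$ on the first three of these faces and collapses everything else. By Lemma \ref{lem:signs}, $\phi$ has degree $\pm(1-1+1)=\pm1$.

Suppose that $\theta(a)$ extends to $\Theta:K(m+1)\to\Map(X,X)$. For each $\tau$, the map $x\mapsto\Theta(\tau)(x)\,x^{-1}\,\Theta(\tau)(e)^{-1}$ is based, and for $\tau\in\partial K(m+1)$ it is $\gamma(\phi(\tau),-)$. So the map $\tau\mapsto\gamma(\phi(\tau),-)$ from $\partial K(m+1)$ to $\Omega^3S^3$ is null-homotopic. But it represents $\pm[\gamma]\ne0$ in $\pi_{m-2}(\Omega^3S^3)=\pi_{m+1}(S^3)$.
\end{proof}

\subsection{$A_m$-maps}

We recall the definition of an $A_m$-map (see \cite[\S3.2 and \S6.3]{Iwa12}). The Multiplihedron $J(n)$ is a convex cell of dimension $n-1$. Its boundary is subdivided into cells of two types: copies of $J(r)\times K(l)$ with $r+l=n+1$ and $l\ge2$, and copies of $K(t)\times J(r_1)\times\dots\times J(r_t)$ with $\sum r_i=n$ and $t\ge2$. A map $f:(Y,a')\to(Z,a'')$ is an $A_m$-map if there are maps $h(n):J(n)\to\Map(Y^n,Z)$ for $n\le m$, with $h(1)=f$, which are given on these cells by $h(r)\circ_ka'(l)$ and $a''(t)\circ(h(r_1)\times\dots\times h(r_t))$, respectively. We impose no unit condition on $h$.

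Suppose that $f$ is an $A_m$-map and a homotopy equivalence, and that $Y$ and $Z$ are path connected. In $\partial J(m+1)$ consider the two cells
\[
C=J(1)\times K(m+1),\qquad C'=K(m+1)\times J(1)^{m+1}.
\]
Outside their interiors, the formulae above involve only the given data, and they define a map to $\Map(Y^{m+1},Z)$. It is $f\circ\partial a'$ on $\partial C$ and $\partial a''\circ f^{m+1}$ on $\partial C'$. Evaluating at $(y_0,y_0,y,y_0,\dots,y_0)$, we get a map to $\Map(Y,Z)$. Its restrictions to $\partial C$ and $\partial C'$ are $f\circ\theta(a')$ and $\theta(a'')\circ f$, where $\theta(a'')$ is formed with the point $f(y_0)$.

If one of these restrictions is null-homotopic, the map extends over the corresponding cell. It is then defined on the complement of the interior of the other cell in the sphere $\partial J(m+1)$. That complement is contractible, so the other restriction is null-homotopic too. Since $f$ is a homotopy equivalence, it follows that $\theta(a')$ is null-homotopic if and only if $\theta(a'')$ is. With Lemma \ref{lem:theta}, this proves part (2) of Theorem \ref{thm:example}.\qed

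\appendix

\section{Properties of cofaces and degeneracies}

\begin{lem}\label{lem:signs}
Let $n\ge3$, orient $K(n)$ and $K(n+1)$, and orient each face $d^kK(n)$, $0\le k\le n+1$, by means of $d^k$. Then $[K(n+1):d^kK(n)]=(-1)^k\varepsilon$, where the sign $\varepsilon$ is independent of $k$.
\end{lem}

\begin{proof}
These $n+2$ faces are distinct, because $n\ge3$. Let $1\le j\le n+1$. By \eqref{eq:sd}, the map $s_j:K(n+1)\to K(n)$ is inverse to $d^{j-1}$ and to $d^j$ on the corresponding faces. It sends every other face into $\partial K(n)$, since on such a face both factors still have arity at least $2$ after $s_j$ is applied. The degree of the induced map $\partial K(n+1)\to K(n)/\partial K(n)$ is therefore the sum of the incidence numbers of $d^{j-1}K(n)$ and $d^jK(n)$. This degree is $0$, because the map extends over $K(n+1)$.
\end{proof}

The second lemma is the normalisation process of \cite{EM47}, with a record of how much of the cocycle condition it uses.

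\begin{lem}\label{lem:normal}
Let $G$ be a cosimplicial abelian group, indexed as in \eqref{eq:sd}, and let $n\ge1$. An element $c\in G^n$ lies in $N^n+\delta G^{n-1}$ if and only if $s_is_{i+1}\delta c=0$ for $1\le i\le n$.
\end{lem}

\begin{proof}
Let $z\in G^r$ and $1\le i\le r+1$, and suppose that $s_jz=0$ for $j<i$. In $s_j\delta z$ the terms coming from $d^{j-1}$ and $d^j$ cancel, so \eqref{eq:sd} gives
\begin{equation}\label{eq:normal}
s_j\delta z=0\quad(j<i),\qquad s_i\delta z=\sum_{k=i+1}^{r+1}(-1)^kd^{k-1}s_iz .
\end{equation}
The sum is empty if $i=r+1$. That case shows that $\delta N^n\subset N^{n+1}$. As $\delta\delta=0$, the condition is necessary.

Conversely, assume the condition. It is unchanged when we add a coboundary to $c$. Let $1\le i\le n$, and suppose inductively that $s_jc=0$ for $j<i$. Put $g=s_ic$. Then $s_jg=s_{i-1}s_jc=0$ for $j<i$. Using $s_is_{i+1}=s_is_i$, and applying \eqref{eq:normal} first to $c$ and then to $g$, we obtain
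\begin{align*}
0=s_is_i\delta c&=(-1)^{i+1}g+\sum_{k=i+2}^{n+1}(-1)^kd^{k-2}s_ig\\
&=(-1)^{i+1}g-s_i\delta g .
\end{align*}
So $c'=c+(-1)^i\delta g$ satisfies $s_ic'=0$. By \eqref{eq:normal} it also satisfies $s_jc'=0$ for $j<i$. After $n$ steps we reach an element of $N^n$.
\end{proof}

\end{document}
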